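\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,mathtools,amsthm,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{claim}[theorem]{\bf Claim}
\newtheorem{conjecture}[theorem]{\bf Conjecture}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Rea}{{\mathbb R}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\supp}{supp}
\newcommand{\inner}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}
\title{Spectral gaps, missing faces and series-parallel complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a simplicial complex on $n$ vertices whose largest missing face has dimension $d$. Lew proved that the smallest eigenvalue $\mu_k(X)$ of its $k$-Laplacian is at least $(d+1)(\delta_k+k+1)-dn$, where $\delta_k$ is the minimal degree of a $k$-face. Zhan, Huang and Lin showed that at most one complex has $\mu_k(X)=(d+1)(k+1)-dn$. We prove that every other complex satisfies
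\[
\mu_k(X)\geq (d+1)(k+2)-dn-\sqrt{d^2+1},
\]
and we find the unique complex attaining this bound. We also strengthen Lew's inequality to one that accounts for missing faces of different sizes, and prove its analogue for coboundary expansion over any abelian group. When the degree condition is imposed in all dimensions from $k$ on, we determine all cases of equality: they come from read-once Boolean formulas. These complexes also show that Lew's bound is attained whenever it is nonnegative and $d\leq k+1$.
\end{abstract}

{\bf Keywords:} High dimensional Laplacian, Missing faces, Stability, Read-once functions.

\section{Introduction}

Let $X$ be a simplicial complex on a vertex set $V$ of size $n$, and let $X(k)$ be the set of its $k$-dimensional faces. For $-1\leq k\leq\dim(X)$, the \emph{spectral gap} $\mu_k(X)$ is the least eigenvalue of the reduced Laplacian $L_k=d_{k-1}d_{k-1}^*+d_k^*d_k$. The \emph{missing faces} of $X$ are the minimal subsets of $V$ that are not in $X$, and $h(X)$ is the largest of their dimensions. It is convenient to allow missing faces of dimension $0$. For $\sigma\in X(k)$ put
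\[
N(\sigma)=\{v\in V:\ \sigma\cup\{v\}\notin X\}.
\]
The \emph{degree} of $\sigma$, that is, the number of $(k+1)$-faces containing it, equals $n-k-1-|N(\sigma)|$. We write $\delta_k$ for the least degree of a $k$-face. Our starting point is the following bound.

\begin{theorem}[Lew \cite{lew}]\label{thm:lew}
If $h(X)=d$, then $\mu_k(X)\geq (d+1)(\delta_k+k+1)-dn$.
\end{theorem}

Fix $d\geq1$. For $t\geq 1$ and $r\geq0$, let $Z_{t,r}$ be the complex on $(d+1)t+r$ vertices whose missing faces are $t$ pairwise disjoint sets $V_1,\ldots,V_t$ of size $d+1$. Lew conjectured, and proved for $d=1$, that these are the only complexes with $\mu_k(X)=(d+1)(k+1)-dn$. The conjecture was proved by Zhan, Huang and Lin \cite{zhl}. The bound and its equality case were then extended to pairs of complexes by Zhan, Huang and Lu \cite{zhlu}, and to vertex-weighted Laplacians by Han and Lu \cite{hanlu}. Bartmann and Keller \cite[Sections 5 and 6]{bk} gave local forms of the bound.

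For $t\geq2$, let $Z'_{t,r}$ be obtained from $Z_{t,r}$ by adding one more missing face, made of $d$ vertices of $V_1$ and one vertex of $V_2$. Put
\[
\gamma_d=d+1-\sqrt{d^2+1}.
\]
The numbers $\gamma_d$ increase from $2-\sqrt2$ and tend to $1$. Our main result says that, once a single complex is excluded, the bound improves by an amount independent of $n$ and $k$.

\begin{theorem}\label{thm:main}
Let $X$ be a complex on $n$ vertices with $h(X)=d\geq1$, and let $0\leq k\leq\dim(X)$. Put $t=n-k-1$ and $r=(d+1)(k+1)-dn$. Unless $X\cong Z_{t,r}$, we have
\[
\mu_k(X)\geq (d+1)(k+1)-dn+\max\{(d+1)\delta_k,\ \gamma_d\}.
\]
Moreover, $\mu_k(X)=r+\gamma_d$ if and only if $t\geq2$, $r\geq 0$ and $X\cong Z'_{t,r}$.
\end{theorem}

The main ingredient of the proof is the next theorem, which we obtain by a discharging argument.

\begin{theorem}\label{thm:matching}
In the setting of Theorem \ref{thm:main}, suppose that $X$ does not have $t$ pairwise disjoint missing faces of dimension $d$. Then $\mu_k(X)\geq r+1$.
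\end{theorem}

Theorem \ref{thm:lew} treats every missing face as if it had the largest size. This loss can be reduced by using weights. Let $a:V\to\Rea_{>0}$ and $b=1/a$, and write $a(S)$ and $b(S)$ for the sums of these functions over $S\subset V$. Define
\begin{align*}
p_k&=\max\{a(F):\ F \text{ is a missing face},\ \dim(F)\leq k+1\},\\
q_k&=\max\{b(N(\sigma)):\ \sigma\in X(k)\},
\end{align*}
where $p_k=0$ if there is no such $F$. In contrast to \cite{hanlu}, the Laplacian stays unweighted, and $a$ is a free parameter.

\begin{theorem}\label{thm:weighted}
For every complex $X$ and every weight $a$, we have $\mu_k(X)\geq n-p_kq_k$.
\end{theorem}

The choice $a\equiv1$ gives Theorem \ref{thm:lew}, and other choices can do much better. For instance, let the missing faces be the edges of $k+1$ disjoint stars with $m$ leaves each, and let there be $r$ further vertices. Theorem \ref{thm:lew} gives $\mu_k\geq r-(k+1)(m-1)$. Weight $1$ on the centers and $m$ on the leaves gives the true value $r$.

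Spectral gaps control only real cohomology. The same threshold, however, holds for all coefficients. The case of the next theorem that uses only $a\equiv1$ and $\delta_k\geq0$ recovers a vanishing result of Adamaszek \cite[Prop.~5.4]{ada}.

\begin{theorem}\label{thm:groups}
Let $A$ be an abelian group. If $n>p_kq_k$ for some weight $a$, then $\tilde H^k(X;A)=0$. Moreover, if $h(X)=d$, then every $\phi\in C^k(X;A)$ satisfies
\[
|\supp(d_k\phi)|\geq\frac{(d+1)(\delta_k+k+1)-dn}{k+2}\ \min_{\psi\in C^{k-1}(X;A)}|\supp(\phi-d_{k-1}\psi)|.
\]
\end{theorem}

We turn to the cases of equality. For complexes $Y',Y''$ on disjoint vertex sets $V',V''$, define two complexes on $V'\cup V''$:
\begin{align*}
Y'*Y''&=\{\sigma:\ \sigma\cap V'\in Y'\ \text{ and }\ \sigma\cap V''\in Y''\},\\
Y'\diamond Y''&=\{\sigma:\ \sigma\cap V'\in Y'\ \text{ or }\ \sigma\cap V''\in Y''\}.
\end{align*}
The first is the usual join. An \emph{atom} is the complex $\{\emptyset\}$ on a vertex set of size one. A complex $Y$ is \emph{series-parallel} if it is built from atoms by these two operations, and $s(Y)$ is the number of times $\diamond$ is used (this is well defined by Claim \ref{claim:sp}). Let $\Delta_{r-1}$ be the full simplex on $r\geq0$ vertices.

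A \emph{cofacet} of $X$ is the complement in $V$ of a maximal face. The weight $a$ is \emph{balanced} if $a(F)$ is the same for all missing faces $F$, and $b(T)$ is the same for all cofacets $T$. Let
\[
\bar q_k=\max_{j\geq k}q_j=\max\{b(V\setminus\rho):\ \rho\text{ is a maximal face},\ \dim(\rho)\geq k\}.
\]

\begin{theorem}\label{thm:equality}
Assume that $p_k>0$.
\begin{enumerate}
\item If $n=p_k\bar q_k$ and $\tilde H^k(X;A)\neq0$ for some abelian group $A$, then $X$ is series-parallel, $a$ is balanced and $s(X)=k+1$.
\item We have $\mu_k(X)=n-p_k\bar q_k$ if and only if $X=Y*\Delta_{r-1}$ for some $r\geq0$, where $Y$ is series-parallel, $a$ is balanced on $Y$, and $s(Y)\leq k+1\leq s(Y)+r$.
\end{enumerate}
\end{theorem}

For $a\equiv1$, this lists all complexes with equality in Theorem \ref{thm:lew} for which $\delta_j+j\geq\delta_k+k$ whenever $j\geq k$. That condition is automatic when $\delta_k=0$, which is the case treated in \cite{zhl}. Series-parallel complexes also show that, without excluding any complex, Theorem \ref{thm:lew} cannot be improved for any value of the parameters. Missing faces of dimension larger than $k+1$ do not affect $L_k$, so we may assume $d\leq k+1$.

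\begin{proposition}\label{prop:optimal}
Let $1\leq d\leq k+1$, $\delta\geq0$ and $n\geq k+\delta+2$. The minimum of $\mu_k(X)$ over all complexes on $n$ vertices with $h(X)=d$ and $\delta_k\geq\delta$ is
\[
\max\{0,\ (d+1)(\delta+k+1)-dn\}.
\]
\end{proposition}

For clique complexes we describe equality in Theorem \ref{thm:lew} with no condition on the degrees.

\begin{proposition}\label{prop:flag}
Let the missing faces of $X$ be the edges of a graph $G$ on $V$ with at least one edge, and let $k\geq0$. Then $\mu_k(X)=2(\delta_k+k+1)-n$ if and only if $G$ has $k+1$ regular bipartite connected components whose degrees add up to $n-k-1-\delta_k$. An isolated vertex counts as such a component, of degree $0$.
\end{proposition}

Section \ref{sec:prelim} fixes notation and collects the known results that we use. Theorem \ref{thm:matching} is proved in Section \ref{sec:defects}, and Theorems \ref{thm:main}, \ref{thm:weighted} and \ref{thm:groups} in Section \ref{sec:main}. Section \ref{sec:extremal} contains the remaining proofs, examples that limit further extensions, and a conjecture.

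\section{Preliminaries}\label{sec:prelim}

We abbreviate $\sigma\cup\{v\}$ and $\sigma\setminus\{u\}$ to $\sigma+v$ and $\sigma-u$. Cochains are skew-symmetric functions on ordered faces, and are real valued unless a group is specified. The ordered simplex $v\tau$ is obtained by placing $v$ before $\tau$, and $(\eta:\eta-u)=\pm1$ is the usual incidence sign. We use the inner product $\inner{\phi}{\psi}=\sum_{\sigma\in X(k)}\phi(\sigma)\psi(\sigma)$. By Eckmann's theorem \cite{eck}, $\mu_k(X)=0$ if and only if $\tilde H^k(X;\Rea)\neq0$.

For $\eta\notin X$ let
\[
M(\eta)=\{u\in\eta:\ \eta-u\in X\},
\]
and for $\eta\in X$ let $M(\eta)=\emptyset$. If $\eta\notin X$, then $M(\eta)$ is the intersection of the missing faces contained in $\eta$. This observation, which underlies \cite[Lemma 1.4]{lew}, gives the following.

\begin{claim}\label{claim:M}
Let $\eta\notin X$ and $|\eta|=k+2$. Then $a(M(\eta))\leq p_k$ and $|M(\eta)|\leq h(X)+1$. If either is an equality, then $M(\eta)$ is a missing face, and it is the only one contained in $\eta$.
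\end{claim}

For a $k$-cochain $\phi$ of $X$, let $\hat d\phi$ be the coboundary, in the full simplex on $V$, of the extension of $\phi$ by zero. For $|\eta|=k+2$ and $u\in M(\eta)$ put $x_\eta(u)=(\eta:\eta-u)\phi(\eta-u)$.

\begin{lemma}[see {\cite[Lemma 2.1]{bk}}]\label{lem:identity}
For every real $k$-cochain $\phi$,
\[
\inner{L_k\phi}{\phi}=n\norm{\phi}^2-\sum_{|\eta|=k+2}\Big(\sum_{u\in M(\eta)}x_\eta(u)\Big)^2.
\]
\end{lemma}
\begin{proof}
The Laplacian of the full simplex is $n$ times the identity, so $n\norm{\phi}^2=\|d_{k-1}^*\phi\|^2+\|\hat d\phi\|^2$. The value $\hat d\phi(\eta)$ is $d_k\phi(\eta)$ if $\eta\in X$, and $\sum_{u\in M(\eta)}x_\eta(u)$ otherwise.
\end{proof}

The spectrum of a join was computed by Duval and Reiner \cite[Theorem 4.10]{dr}. Their formula gives $\mu_k(Y'*Y'')=\min_{i+j=k-1}(\mu_i(Y')+\mu_j(Y''))$, where only dimensions in which faces exist are considered. In particular,
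\begin{equation}\label{eq:join}
\mu_k(Y*\Delta_{r-1})=r+\min_{k-r\leq j\leq k}\mu_j(Y).
\end{equation}

The indicator of the non-faces of $X$ is a monotone Boolean function. Its minterms are the missing faces and its maxterms are the cofacets. Every missing face meets every cofacet. Atoms correspond to variables, $*$ to OR and $\diamond$ to AND, so series-parallel complexes correspond to read-once formulas. In this language, Gurvich's characterization of read-once functions is as follows.

\begin{theorem}[Gurvich \cite{gur}; see also \cite{klnsw}]\label{thm:gurvich}
Suppose that $V\neq\emptyset$ and that every vertex lies in a missing face of $X$. Then $X$ is series-parallel if and only if $|F\cap T|=1$ for every missing face $F$ and every cofacet $T$.
\end{theorem}

\section{Sums of defects}\label{sec:defects}

This section is devoted to Theorem \ref{thm:matching}, and we work under its assumptions. Put $D=d+1$, so that $r=n-Dt$. For $\sigma\in X(k)$ and $v\notin\sigma$ define the \emph{defects}
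\[
\df(\sigma,v)=D-|M(\sigma+v)|,\qquad \df(\sigma)=\sum_{v\notin\sigma}\df(\sigma,v).
\]
They are nonnegative integers, and $\df(\sigma,v)=D$ if $\sigma+v\in X$. For $\tau\in X(k-1)$, let $G_\tau$ be the graph on $\{v\notin\tau:\tau+v\in X\}$ in which $u,v$ are adjacent when $\tau+u+v\notin X$. Let
\[
Q_\tau(\phi)=\sum_{uv\in E(G_\tau)}\big(\phi(u\tau)+\phi(v\tau)\big)^2 .
\]
The next claim is a form of Forman's decomposition of the Laplacian \cite{forman} (see also \cite[Section 4]{lew}).

\begin{claim}\label{claim:bochner}
For every $k$-cochain $\phi$,
\[
\inner{L_k\phi}{\phi}=r\norm{\phi}^2+\sum_{\sigma\in X(k)}\df(\sigma)\phi(\sigma)^2+\sum_{\tau\in X(k-1)}Q_\tau(\phi).
\]
\end{claim}
\begin{proof}
In Lemma \ref{lem:identity}, write
\[
\Big(\sum_{u\in M(\eta)}x_\eta(u)\Big)^2=|M(\eta)|\sum_{u\in M(\eta)}x_\eta(u)^2-\sum_{\{u,v\}\subset M(\eta)}(x_\eta(u)-x_\eta(v))^2 .
\]
The first terms add up to $\sum_\sigma(Dt-\df(\sigma))\phi(\sigma)^2$. A pair $\{u,v\}\subset M(\eta)$ is the same thing as an edge $uv$ of $G_\tau$ with $\tau=\eta-u-v$. Ordering $\eta$ as $uv\tau$ gives $x_\eta(u)=\phi(v\tau)$ and $x_\eta(v)=-\phi(u\tau)$.
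\end{proof}

Call $\sigma\in X(k)$ \emph{flat} if $\df(\sigma)=0$. A face that is not flat contributes at least $\phi(\sigma)^2$ to the first sum in Claim \ref{claim:bochner}. We have to find the same amount for each flat face.

Let $\sigma$ be flat. Then $\sigma$ is a maximal face. For every $v\notin\sigma$, the set $M(\sigma+v)$ has size $D$ and is the only missing face in $\sigma+v$. For $u\in\sigma$, the vertices of $G_{\sigma-u}$ are $u$ and those $v\notin\sigma$ with $u\in M(\sigma+v)$, and $u$ is adjacent to all the others. Call $u$ a \emph{branch vertex} of $\sigma$ if it lies in at least two of the sets $M(\sigma+v)$. By assumption these $t$ missing faces are not pairwise disjoint, so $\sigma$ has a branch vertex.

A flat face $\sigma$ is \emph{thin} if none of the graphs $G_{\sigma-u}$, $u\in\sigma$, contains a triangle. A face $\tau\in X(k-1)$ is \emph{special} if $\tau=\sigma-u$ for a thin face $\sigma$ and a branch vertex $u$ of $\sigma$. In this case $G_\tau$ is a star with center $u$ and at least two leaves, so $\tau$ determines $\sigma$. If $x,y$ are distinct leaves, then $\tau+x+y\in X$, and hence $\tau+x$ and $\tau+y$ have defect at least $D$. For $\sigma'\in X(k)$, let $\ell(\sigma')$ be the number of special faces contained in $\sigma'$.

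\begin{lemma}\label{lem:key}
Let $\sigma$ be thin, let $u$ be a branch vertex of $\sigma$, and let $x,y$ be distinct leaves of $G_\tau$, where $\tau=\sigma-u$. Then
\[
\df(\tau+x)-1\geq\theta\cdot \ell(\tau+y),
\]
where $\theta=1$ if $u$ is the only branch vertex of $\sigma$, and $\theta=1/2$ otherwise.
\end{lemma}
\begin{proof}
We count the vertices $z\in\tau+y$ for which $\tau+y-z$ is special. For such a $z$, let $w=w(z)$ be the center of the star $G_{\tau+y-z}$, so that
\[
\sigma_z=\tau+y-z+w
\]
is thin. Since $\tau+y$ is not flat, $w\neq z$, and so $w\notin\tau+y$. The set $\tau+y+w=\sigma_z+z$ contains a unique missing face $F_w$. This face has size $D$ and contains $z$ and $w$. Since $\tau+y+x\in X$, we have $w\neq x$.

If $w=u$, then $z\in F_u-u$. There are at most $d$ such vertices $z$.

Suppose that $w\neq u$. Then $\tau+w\notin X$, since otherwise $wy$ would be an edge of $G_\tau$ avoiding the center $u$. Hence $F_w\subset\tau+w$, which gives
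\[
z\in\tau,\qquad M(\sigma+w)=F_w,\qquad M(\tau+x+w)\subset F_w .
\]
Call $z$ \emph{ordinary} if $z\notin M(\tau+x+w)$, and \emph{exceptional} otherwise. For a fixed $w$, the number of ordinary vertices is at most
\[
|F_w\setminus M(\tau+x+w)|=\df(\tau+x,w).
\]
As $w\neq y$ and $\df(\tau+x,y)=D$, there are at most $\df(\tau+x)-D$ ordinary vertices in all. Thus, if $e$ is the number of exceptional vertices,
\begin{equation}\label{eq:count}
\ell(\tau+y)\leq \df(\tau+x)-1+e .
\end{equation}

Let $z$ be exceptional. We first show that $z\notin M(\sigma+y)$. Otherwise $y$ is a vertex of $G_{\sigma-z}$, and so is $w$, because $z\in M(\sigma+w)$. They are adjacent, since $\sigma-z+y+w=\sigma_z+u$ and $\sigma_z$ is a maximal face not containing $u$. Then $z,y,w$ form a triangle, although $\sigma$ is thin.

It follows that the missing face $M(\sigma+y)$ is contained in $\sigma_z+u$. As $\sigma_z$ is flat, $M(\sigma_z+u)=M(\sigma+y)$, and this set contains $y$. So $u$ is a vertex of $G_{\sigma_z-y}$. Since $z$ is exceptional, $\sigma_z-y+x=\tau+x+w-z$ is in $X$, so $x$ is a vertex of $G_{\sigma_z-y}$ too. Both are adjacent to $y$, and $\sigma_z$ is thin, so they are not adjacent to each other. This means that $\sigma+x+w-z\in X$, and therefore $z\in M(\sigma+x)$.

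So an exceptional vertex lies in both $M(\sigma+x)$ and $M(\sigma+w)$, and is a branch vertex of $\sigma$ other than $u$. If $u$ is the only branch vertex, then $e=0$. In general the exceptional vertices lie in $M(\sigma+x)\setminus\{u,x\}$, so $e\leq d-1<\df(\tau+x)-1$. In both cases the lemma follows from \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matching}]
Suppose that $G_\tau$ contains a triangle. The vertices $u$ for which $\tau+u$ is flat are adjacent to all other vertices. Together with the triangle they form a clique $K$ with $|K|\geq3$. Keeping only the edges of $K$, we get
\begin{equation}\label{eq:triangle}
Q_\tau(\phi)\geq(|K|-2)\sum_{u\in K}\phi(u\tau)^2+\Big(\sum_{u\in K}\phi(u\tau)\Big)^2\geq\sum_{\text{flat }\sigma\supset\tau}\phi(\sigma)^2 .
\end{equation}

For a face $\sigma'$ that is not flat and has $\ell(\sigma')>0$, put $\kappa(\sigma')=(\df(\sigma')-1)/\ell(\sigma')$. Every face $\sigma'$ that is not flat then satisfies
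\begin{equation}\label{eq:share}
\df(\sigma')\phi(\sigma')^2\geq\phi(\sigma')^2+\sum_{\text{special }\tau\subset\sigma'}\kappa(\sigma')\phi(\sigma')^2 .
\end{equation}

Let $\tau=\sigma-u$ be special, with $\sigma$ thin. Choose two leaves $x,y$ of $G_\tau$, and put $\alpha=\kappa(\tau+x)$ and $\beta=\kappa(\tau+y)$. Applying Lemma \ref{lem:key} to $(x,y)$ and to $(y,x)$ gives $\alpha\beta\geq\theta^2$. Hence
\[
\frac{\alpha}{1+\alpha}+\frac{\beta}{1+\beta}=\frac{\alpha+\beta+2\alpha\beta}{1+\alpha+\beta+\alpha\beta}\geq\theta .
\]
For $\theta=1$ this uses $\alpha\beta\geq1$, and for $\theta=1/2$ it uses $\alpha+\beta\geq2\sqrt{\alpha\beta}\geq1$. Since $(\xi+\zeta)^2+\alpha\zeta^2\geq\frac{\alpha}{1+\alpha}\xi^2$ for all real $\xi,\zeta$, we obtain
\begin{equation}\label{eq:star}
Q_\tau(\phi)+\alpha\,\phi(x\tau)^2+\beta\,\phi(y\tau)^2\geq\theta\,\phi(\sigma)^2 .
\end{equation}

Now consider the two sums in Claim \ref{claim:bochner}. By \eqref{eq:share}, each face $\sigma'$ that is not flat keeps $\phi(\sigma')^2$ and supplies the extra terms used in \eqref{eq:star}. A flat face $\sigma$ that is not thin receives $\phi(\sigma)^2$ from \eqref{eq:triangle}. A thin face $\sigma$ receives from \eqref{eq:star} either $\phi(\sigma)^2$ once, or $\phi(\sigma)^2/2$ at least twice. No term $Q_\tau$ is used twice, because a special face $\tau$ determines its thin face and has no triangle in $G_\tau$. Therefore $\inner{L_k\phi}{\phi}\geq(r+1)\norm{\phi}^2$.
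\end{proof}

\section{Main results}\label{sec:main}

We begin with a numerical estimate. Write $D=d+1$, $\gamma=\gamma_d$ and $o(f)=f/(D-f)$. For integers $0\leq f_1,\ldots,f_t\leq d$, let
\[
\Phi(f_1,\ldots,f_t)=\sum_{\emptyset\neq I\subset[t]}\frac{\prod_{i\in I}o(f_i)}{D|I|-\gamma}.
\]

\begin{claim}\label{claim:Phi}
If $\sum_i f_i\leq D$, then $\Phi\leq1/\gamma$. Equality holds if and only if exactly two of the $f_i$ are nonzero, and they are $d$ and $1$.
\end{claim}
\begin{proof}
Appending a zero does not change $\Phi$, so assume $t\geq2$. If at least three entries are positive, then two positive entries $f,f'$ satisfy $f+f'\leq d$. From $(1-f/D)(1-f'/D)>1-(f+f')/D$ we get
\[
o(f)+o(f')+o(f)o(f')<o(f+f').
\]
The denominators in $\Phi$ increase with $|I|$, so replacing $(f,f')$ by $(f+f',0)$ strictly increases $\Phi$. Also, $\Phi$ is strictly increasing in each entry. It remains to consider two positive entries with $f+f'=D$. Put $\lambda=\sqrt{d^2+1}$, so that $\gamma=D-\lambda$ and $D^2-\lambda^2=2d$. Then
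\[
\Phi=\frac{f/f'+f'/f}{\lambda}+\frac1{D+\lambda}\leq\frac{\lambda}{d}+\frac1{D+\lambda}=\frac1{D-\lambda},
\]
with equality exactly when $\{f,f'\}=\{d,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound $\mu_k(X)\geq r+(d+1)\delta_k$ is Theorem \ref{thm:lew}. Since $\gamma<1$, Theorem \ref{thm:matching} lets us assume that $X$ has pairwise disjoint missing faces $V_1,\ldots,V_t$ of size $D$. Then $r\geq0$, and $X$ is a subcomplex of the $k$-dimensional complex $Z=Z_{t,r}$.

The $k$-faces of $Z$ are the sets $\sigma_\omega=V\setminus\{\omega_1,\ldots,\omega_t\}$, where $\omega\in\Omega=V_1\times\cdots\times V_t$. Each has $r$ faces of dimension $k-1$ that lie in no other $k$-face. Every other $(k-1)$-face lies in exactly two faces $\sigma_\omega,\sigma_{\omega'}$, and these pairs are the pairs $\omega\sim\omega'$ that differ in one coordinate. The complex $Z$ is a join of simplex boundaries and a simplex, hence a sphere or a ball, so we can orient its $k$-faces coherently. Extend a $k$-cochain $\phi$ of $X$ by zero, and put $\xi(\omega)=\phi(\sigma_\omega)$. Then
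\[
\inner{L_k\phi}{\phi}=\|d_{k-1}^*\phi\|^2=r\sum_\omega\xi(\omega)^2+\sum_{\omega\sim\omega'}(\xi(\omega)-\xi(\omega'))^2 .
\]
The last sum is the quadratic form of $\Lambda=D\sum_i(\mathrm{Id}-\Ex_i)$, where $\Ex_i$ averages over the $i$-th coordinate. Let $\Ex$ be the average over $\Omega$, and put $R=\Lambda-\gamma\,\mathrm{Id}$. Then $R$ is invertible, it is positive definite on the functions of mean zero, and
\[
\inner{L_k\phi}{\phi}-(r+\gamma)\norm{\phi}^2=|\Omega|\cdot\Ex[\xi\, R\xi].
\]

Assume that $X\neq Z$, and let $F$ be any missing face other than $V_1,\ldots,V_t$. The numbers $f_i=|F\cap V_i|$ are at most $d$, and their sum is at most $D$. The function $\xi$ vanishes on the box $B=\prod_i(V_i\setminus F)$, since $F\subset\sigma_\omega$ exactly when $\omega\in B$. Let $g=1_B/\Ex[1_B]$. Then $g=\prod_i(1+g_i)$, where $g_i$ depends only on whether $\omega_i\in F$, and satisfies $\Ex[g_i]=0$ and $\Ex[g_i^2]=o(f_i)$. The products $g_I=\prod_{i\in I}g_i$ are orthogonal and $\Lambda g_I=D|I|g_I$. Hence
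\[
\Ex[(g-1)\,R^{-1}(g-1)]=\Phi(f_1,\ldots,f_t)=\Phi .
\]
Write $\xi=\xi_0+\xi'$, with $\xi_0$ constant and $\Ex[\xi']=0$. Since $\Ex[\xi g]=0$, we have $\xi_0=-\Ex[\xi'(g-1)]$. By the Cauchy--Schwarz inequality, $\xi_0^2\leq\Phi\cdot\Ex[\xi'R\xi']$. So by Claim \ref{claim:Phi},
\[
\Ex[\xi\, R\xi]=\Ex[\xi'R\xi']-\gamma\xi_0^2\geq(1-\gamma\Phi)\,\Ex[\xi'R\xi']\geq0 .
\]
This proves that $\mu_k(X)\geq r+\gamma$.

Suppose that equality holds for some $\xi\neq0$. Then $\xi'\neq0$, so $\gamma\Phi=1$. Thus $F$ consists of $d$ vertices of one $V_i$ and one vertex of another. Equality in the Cauchy--Schwarz inequality gives $\xi'=cR^{-1}(g-1)$ with $c\neq0$. Then $\xi_0=-c/\gamma$, and so $R\xi=cg$. Hence $\xi$ determines $B$, and $B$ determines $F$. So $X$ has only one missing face other than the $V_i$, and $X\cong Z'_{t,r}$.

Conversely, let $X=Z'_{t,r}$, and take $\xi=R^{-1}g=\sum_{I\subset[t]}g_I/(D|I|-\gamma)$. This function is constant on $B$, and $\Ex[\xi g]=\Phi-1/\gamma=0$. So it vanishes on $B$ and defines a nonzero cochain of $X$. Since $\Ex[\xi\,R\xi]=\Ex[\xi g]=0$, we get $\mu_k(X)=r+\gamma$.
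\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
By the Cauchy--Schwarz inequality and Claim \ref{claim:M},
\begin{equation}\label{eq:schur}
\begin{split}
\sum_\eta\Big(\sum_{u\in M(\eta)}x_\eta(u)\Big)^2&\leq\sum_\eta a(M(\eta))\sum_{u\in M(\eta)}b(u)x_\eta(u)^2\\
&=\sum_{\sigma\in X(k)}\phi(\sigma)^2\sum_{v\in N(\sigma)}b(v)\,a(M(\sigma+v))\leq p_kq_k\norm{\phi}^2 .
\end{split}
\end{equation}
Now apply Lemma \ref{lem:identity}.
\end{proof}

\begin{remark}
This argument is the Schur test. For $a\equiv1$, stopping before the last inequality gives the local bound of \cite[Section 5]{bk}. The matrix being estimated is a signed incidence matrix between the zeros and the ones of a Boolean function. Such matrices are familiar from work on formula size \cite{kou} and on sensitivity \cite{huang}.
\end{remark}

The next proof adapts the averaging argument that Meshulam and Wallach \cite{mw} used for the full simplex.

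\begin{proof}[Proof of Theorem \ref{thm:groups}]
For $\sigma\subset V$ put $\pi(\sigma)=\prod_{u\in\sigma}b(u)$, and for $\phi\in C^k(X;A)$ put $|\phi|=\sum_{\sigma\in\supp\phi}\pi(\sigma)$. Call $\phi$ \emph{minimal} if $|\phi|$ cannot be decreased by adding a coboundary.

For $u\in V$, define a $(k-1)$-cochain by $\phi_u(\tau)=\phi(u\tau)$ if $\tau+u\in X(k)$, and $\phi_u(\tau)=0$ otherwise. Let $\phi^u=\phi-d_{k-1}\phi_u$. For $\sigma\in X(k)$, the definition of the coboundary gives
\begin{equation}\label{eq:cone}
\phi^u(\sigma)=\begin{cases}\hat d\phi(u\sigma)&\text{if }u\notin\sigma,\\ 0&\text{if }u\in\sigma.\end{cases}
\end{equation}
Let $S=\supp(\hat d\phi)\setminus X$. Every $\eta\in S$ has the form $\sigma+v$ with $\sigma\in\supp\phi$ and $v\in N(\sigma)$. Therefore
\begin{equation}\label{eq:S}
\sum_{\eta\in S}\pi(\eta)\leq\sum_{\sigma\in\supp\phi}\pi(\sigma)\,b(N(\sigma))\leq q_k|\phi| .
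\end{equation}
If $\phi$ is minimal, then by \eqref{eq:cone}, Claim \ref{claim:M} and \eqref{eq:S},
\begin{equation}\label{eq:average}
\begin{split}
n|\phi|\leq\sum_{u\in V}|\phi^u|&=\sum_{\eta\in\supp(d_k\phi)}a(\eta)\pi(\eta)+\sum_{\eta\in S}a(M(\eta))\pi(\eta)\\
&\leq\sum_{\eta\in\supp(d_k\phi)}a(\eta)\pi(\eta)+p_kq_k|\phi| .
\end{split}
\end{equation}
So if $n>p_kq_k$, every minimal cocycle is zero, and $\tilde H^k(X;A)=0$. For $a\equiv1$ we have $a(\eta)=k+2$, $p_k\leq d+1$ and $q_k=n-k-1-\delta_k$. Applying \eqref{eq:average} to a minimal representative of $\phi$ gives the second assertion.
\end{proof}

\section{Extremal examples}\label{sec:extremal}

We now prove Theorem \ref{thm:equality} and Propositions \ref{prop:optimal} and \ref{prop:flag}.

\begin{claim}\label{claim:sp}
Let $Y$ be a series-parallel complex on $n$ vertices. Then $Y$ is homotopy equivalent to the sphere $S^{s(Y)-1}$, and it has a balanced weight. If $a$ is a balanced weight, with common values $a(F)=p$ and $b(T)=q$, then $pq=n$.
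\end{claim}
\begin{proof}
All three statements hold for an atom, which is the empty sphere $S^{-1}$. We argue by induction. A join of spheres is a sphere. The complex $Y'\diamond Y''$ is the union of two cones whose intersection is $Y'*Y''$, so it is homotopy equivalent to the suspension of $Y'*Y''$. This gives the first statement.

The missing faces of $Y'*Y''$ are those of $Y'$ and those of $Y''$, and its cofacets are the unions $T'\cup T''$ of a cofacet of each. For $Y'\diamond Y''$, missing faces and cofacets exchange roles. So $a$ is balanced on $Y'*Y''$ exactly when it is balanced on both parts and $p'=p''$, and then $q=q'+q''$. For $Y'\diamond Y''$ the condition is $q'=q''$, and then $p=p'+p''$. Either condition can be met by rescaling the weight on $Y''$, and in both cases $pq=p'q'+p''q''$.
\end{proof}

Assume that $p_k>0$. Call a nonempty family $\cA\subset X(k)$ \emph{tight} if, for all $\sigma\in\cA$, $v\in N(\sigma)$ and $u\in M(\sigma+v)$,
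\[
b(N(\sigma))=q_k,\qquad a(M(\sigma+v))=p_k,\qquad \sigma+v-u\in\cA .
\]
Inspecting the inequalities in \eqref{eq:schur}, we obtain:

\begin{claim}\label{claim:tight}
A nonzero $k$-cochain $\phi$ satisfies $\inner{L_k\phi}{\phi}=(n-p_kq_k)\norm{\phi}^2$ if and only if $\supp\phi$ is tight and $b(u)x_\eta(u)$ is constant on $M(\eta)$ for every $\eta$.
\end{claim}

\begin{lemma}\label{lem:walk}
Suppose that $q_k=\bar q_k$ and that $\cA\subset X(k)$ is tight. Then every cofacet of $X$ is of the form $N(\sigma)$, and every missing face is of the form $M(\sigma+v)$, with $\sigma\in\cA$ and $v\in N(\sigma)$. In particular, $a$ is balanced.
\end{lemma}
\begin{proof}
Let $\sigma\in\cA$, and let $\rho$ be a maximal face containing it. Then $N(\sigma)\subset V\setminus\rho$ and $b(V\setminus\rho)\leq\bar q_k=b(N(\sigma))$, so $N(\sigma)$ is a cofacet. By Claim \ref{claim:M}, $M(\sigma+v)$ is a missing face for every $v\in N(\sigma)$.

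Given a missing face $F$, choose $\sigma\in\cA$ with $|\sigma\cap F|$ maximal. The cofacet $N(\sigma)$ contains some $v\in F$. If there were $u\in M(\sigma+v)\setminus F$, then $\sigma+v-u\in\cA$ would contradict the choice of $\sigma$. So $M(\sigma+v)\subset F$, and these two missing faces are equal.

Given a cofacet $T$, choose $\sigma\in\cA$ with $|\sigma\cap T|$ minimal. If there were $v\in N(\sigma)\setminus T$, then the missing face $M(\sigma+v)$ would contain some $u\in T$, and $\sigma+v-u$ would contradict the choice of $\sigma$. So $N(\sigma)\subset T$, and these two cofacets are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equality}]
(1) By Theorem \ref{thm:groups} we have $n\leq p_kq_k$, so $q_k=\bar q_k$. Fix a nonzero cohomology class, and let $\cA$ be the union of the supports of its minimal cocycles. For each such cocycle $\phi$, all the inequalities in \eqref{eq:S} and \eqref{eq:average} are equalities. This has three consequences:
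\begin{itemize}
\item every $\phi^u$ is minimal;
\item $a(M(\eta))=p_k$ for all $\eta\in S$;
\item if $\sigma\in\supp\phi$, then $b(N(\sigma))=q_k$, and $\sigma+v\in S$ for all $v\in N(\sigma)$.
\end{itemize}
By \eqref{eq:cone}, $\eta-u\in\supp\phi^u$ whenever $\eta\in S$ and $u\in M(\eta)$. So $\cA$ is tight, and $a$ is balanced by Lemma \ref{lem:walk}.

The equality $|\phi^u|=|\phi|$ says that
\[
\sum_{\eta\in S:\ u\in M(\eta)}\pi(\eta)=b(u)|\phi| .
\]
In particular, every vertex lies in a missing face. Summing over the vertices $u$ of a cofacet $T$ gives
\[
\sum_{\eta\in S}\pi(\eta)\,|M(\eta)\cap T|=q_k|\phi|=\sum_{\eta\in S}\pi(\eta).
\]
Each $M(\eta)$ here is a missing face, so it meets $T$. Hence $|M(\eta)\cap T|=1$ for all $\eta\in S$. By Lemma \ref{lem:walk}, every missing face arises in this way from one of the minimal cocycles. By Theorem \ref{thm:gurvich}, $X$ is series-parallel, and $s(X)=k+1$ by Claim \ref{claim:sp}.

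(2) If $X$ has the stated form, then $p_k\bar q_k=n-r$ and $\mu_{s(Y)-1}(Y)=0$ by Claim \ref{claim:sp}. So $\mu_k(X)=r$ by \eqref{eq:join}, as required.

Conversely, assume that $\mu_k(X)=n-pq$, where $p=p_k$ and $q=\bar q_k$. Theorem \ref{thm:weighted} gives $q_k=q$. By Claim \ref{claim:tight} and Lemma \ref{lem:walk}, $a$ is balanced, with values $p$ and $q$. Let $U$ be the union of the missing faces, let $Y$ be the subcomplex induced on $U$, and let $r=n-|U|$. Then $X=Y*\Delta_{r-1}$, and $Y$ has the same missing faces and cofacets as $X$. By \eqref{eq:join}, there is a $j$ with $k-r\leq j\leq k$ and $\mu_j(Y)=\mu$, where $\mu=|U|-pq$.

For every $i$ we have $p_i(Y)\leq p$ and $q_i(Y)\leq\bar q_i(Y)=q$. So if $\mu$ is an eigenvalue of $L_i(Y)$, then these are equalities by Theorem \ref{thm:weighted}, and each corresponding eigenvector has tight support.

Suppose that $\mu>0$. An eigenvector of $L_j(Y)$ for $\mu$ has a nonzero image under $d_j$ or under $d_{j-1}^*$, and this image is again an eigenvector for $\mu$. So for some $i$ there are tight families $\cA'\subset Y(i)$ and $\cA''\subset Y(i+1)$, and a vertex $x\in U$, such that
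\[
\cA=\{\sigma\in\cA':\ x\notin\sigma,\ \sigma+x\in\cA''\}
\]
is not empty. Let $\sigma\in\cA$ and $v\in N(\sigma)$. Then $v\neq x$, $v\in N(\sigma+x)$ and $M(\sigma+x+v)\subset M(\sigma+v)$. The last two sets both have weight $p$, so they are equal. Therefore $\sigma+v-u\in\cA$ for all $u\in M(\sigma+v)$, and $\cA$ is tight. By Lemma \ref{lem:walk}, no missing face contains $x$. This contradicts $x\in U$.

Hence $\mu=0$, so $|U|=pq$ and $\tilde H^j(Y;\Rea)\neq0$. By part (1), $Y$ is series-parallel and $s(Y)=j+1$.
\end{proof}

\begin{claim}\label{claim:construct}
Let $p,q\geq1$ and $i,j\geq0$ be integers with $i+j\leq(p-1)(q-1)$. There is a series-parallel complex $Y=Y(p,q,i,j)$ on $p+q-1+i+j$ vertices with $s(Y)=p-1+i$, whose largest missing face has size $p$ and whose cofacets have size at most $q$. If $p\geq2$, it has no missing face of dimension $0$.
\end{claim}
\begin{proof}
Let $E_m$ be the join of $m$ atoms. Let $B_m$ be the $\diamond$-product of $m$ atoms, which is the boundary of $\Delta_{m-1}$. If $p=1$ take $E_q$, and if $q=1$ take $B_p$. For $p,q\geq2$, put $m=\min\{j,q-1\}$ and
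\[
Y(p,q,i,j)=\begin{cases}Y(p,q-1,i-p+1,j)*B_p&\text{if }i\geq p-1,\\ Y(p-1,q,i,j-m)\diamond E_{m+1}&\text{if }i\leq p-2.\end{cases}
\]
The parameters on the right satisfy the hypothesis. In the second case with $m=j$, this is because $i\leq p-2\leq(p-2)(q-1)$. The stated properties follow by induction from the description of missing faces and cofacets in the proof of Claim \ref{claim:sp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:optimal}]
Put $q=n-k-1-\delta$ and $r=\max\{0,n-(d+1)q\}$. The minimum is at least $r$ by Theorem \ref{thm:lew}. Let
\[
s=\min\{k+1,dq\},\qquad i=s-d\geq0,\qquad j=n-r-s-q .
\]
If $n\geq(d+1)q$, then $j=dq-s\geq0$ and $dq+r=n-q\geq k+1$. Otherwise $k+1\leq n-q<dq$, so $s=k+1$ and $j=\delta$. In both cases $s\leq k+1\leq s+r$ and $i+j=n-r-q-d\leq d(q-1)$. The complex $X=Y(d+1,q,i,j)*\Delta_{r-1}$ has $n$ vertices, $h(X)=d$ and $\delta_k\geq n-k-1-q=\delta$. By Claim \ref{claim:sp} and \eqref{eq:join}, $\mu_k(X)=r$.
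\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flag}]
Take $a\equiv1$, so that $p_k=2$ and $q_k=n-k-1-\delta_k$. The complex $X$ is the join of the complexes defined by the components of $G$. By Lemma \ref{lem:identity}, a component with $m$ vertices has $\mu_{-1}=m$, and $\mu_0=m-2c$ if it is $c$-regular and bipartite. So if the stated components exist, the join formula gives $\mu_k(X)\leq n-2q_k$, and equality holds by Theorem \ref{thm:lew}.

Conversely, let $\phi$ be an eigenvector for $n-2q_k$. Take $\sigma\in\supp\phi$ and $u\in\sigma$. Let $\tau=\sigma-u$, and let $C$ be the component of $u$ in $G$. Suppose that $\tau+w\in\supp\phi$ and that $wv$ is an edge of $G$. By Claim \ref{claim:tight}, $M(\tau+w+v)=\{w,v\}$ and $\phi(v\tau)=-\phi(w\tau)$. It follows that $\tau+w\in\supp\phi$ for all $w\in C$. In particular $C$ contains no vertex of $\tau$. The sign of $\phi(w\tau)$ gives a bipartition of $C$. Also $\deg_G(w)+|N(\tau)|=|N(\tau+w)|=q_k$, so $C$ is regular. Thus the vertices of $\sigma$ lie in $k+1$ distinct regular bipartite components, whose degrees add up to $|N(\sigma)|=q_k$.
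\end{proof}

\begin{remark}
For $d\geq2$ we do not list the cases of equality in Theorem \ref{thm:lew} with $q_k<\bar q_k$. Claim \ref{claim:tight} gives a criterion, but a short list should not be expected. Let $K$ be the barycentric subdivision of any closed triangulated $d$-manifold, with its natural vertex coloring by $0,\ldots,d$, and let the missing faces of $X$ be the $d$-faces of $K$. Order each face by color. Put $\phi(\sigma)=(-1)^i$ if $\sigma\in K(d-1)$ omits the color $i$, and $\phi=0$ elsewhere. By Claim \ref{claim:tight}, $X$ attains equality in Theorem \ref{thm:lew} for $k=d-1$.

Similarly, $\bar q_k$ cannot be replaced by $q_k$ in Theorem \ref{thm:equality}(1). The six-vertex projective plane has $p_1q_1=3\cdot2=n$ for $a\equiv1$, and nonzero first cohomology modulo $2$.

Finally, there is no uniform gap above the bound of Theorem \ref{thm:lew} when $\delta_k$ is unrestricted. If the missing faces form a cycle of odd length $n$, then $\mu_0=n-2-2\cos(\pi/n)$, which exceeds the bound $n-4$ by a positive amount of order $n^{-2}$.
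\end{remark}

Theorem \ref{thm:matching} gains one unit as soon as $X$ lacks $n-k-1$ disjoint missing faces of dimension $d$. We expect one more unit for each further face that is lacking, but we have not been able to prove this.

\begin{conjecture}
Let $X$ be a complex on $n$ vertices with $h(X)=d\geq1$, and let $\nu$ be the maximal number of pairwise disjoint $d$-dimensional missing faces of $X$. Then
\[
\mu_k(X)\geq n-d(n-k-1)-\nu .
\]
\end{conjecture}

Theorems \ref{thm:lew} and \ref{thm:matching} prove the conjecture for $\nu\geq n-k-2$.

\end{document}
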